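\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\bF}{\mathbb F}
\newcommand{\bK}{\mathbb K}
\newcommand{\bL}{\mathbb L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\supp}{supp}

\title[The number of representable matroids]{Labeled circuits and the number of representable matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nelson showed that at most $2^{n^3/4}$ matroids on $n \ge 12$ elements are representable, and conjectured that this is best possible up to lower-order terms in the exponent.
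We prove this conjecture.
Over each algebraically closed field we find $2^{n^3/4-(5/8)n^2\log_2 n-O(n^2)}$ representable matroids, which agrees with Nelson's prediction in the second term as well as the first.

The proof has a parallel in Walsh's method of building higher-rank lifts from a matroid on a set of circuits.
We label the elements of a $\GF(p)$-represented matroid by vectors, and study the linear conditions under which its nonbases are balanced.
This gives a criterion for deforming the representation so that a prescribed collection of nonbases, and no other nonbasis, survives.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the number of matroids on $[n]$ that are representable over some field.
Alon \cite{Alon} gave bounds for the real and complex fields, and the work of R\'onyai, Babai, and Ganapathy \cite{RBG} gives an upper bound for each fixed field.
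Nelson \cite[Theorems 1.1 and 3.1]{Nelson} proved a bound for all fields at once.
Here and throughout, $\log$ has base two.

\begin{theorem}[Nelson '18] \label{nelson}
Let $n\ge 12$. At most $2^{n^3/4}$ matroids on $[n]$ are representable, and at most $2^{r(n-r)(n-(3/2)\log n+5)}$ of these have rank $r$.
\end{theorem}

Nelson conjectured that the first bound is best possible, up to lower-order terms in the exponent.
A representation of rank $n/2$ has about $n^2/4$ free parameters, so one might hope to prescribe that many nonbases almost at will.
From a precise form of this heuristic, he predicted that the number of representable matroids is $2^{n^3/4-(5/8)n^2\log n-O(n^2)}$ \cite[Section 4]{Nelson}.

The standard way to get a lower bound is to add one point at a time, placing each on at most $r-1$ hyperplanes spanned by earlier points.
This works well when the rank $r$ is small, but for $r=n/2$ it offers at most $2^{(3/16+o(1))n^3}$ choices, because the $k$th point sees fewer than $2^k$ hyperplanes.
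Our aim is to impose all of the nonbases at once.
This proves Nelson's conjecture, with a lower bound of exactly the predicted form.

\begin{theorem} \label{main}
Let $\bK$ be an algebraically closed field. The number of $\bK$-representable matroids on $[n]$ is at least
$$2^{n^3/4-(5/8)n^2\log n-O(n^2)}.$$
Consequently, there are $2^{n^3/4-\Theta(n^2\log n)}$ representable matroids on $[n]$.
\end{theorem}

The same argument applies whenever the rank and the corank are both linear in $n$.

\begin{theorem} \label{ranks}
Let $\bK$ be an algebraically closed field, and let $\ep>0$.
Let $n$ be large, let $\ep n\le r\le(1-\ep)n$, and write $Q=\binom nr$ and $d=r(n-r)$.
Then the number $m_{\bK}(n,r)$ of rank-$r$ $\bK$-representable matroids on $[n]$ satisfies
$$2^{-O(n^2)}(Q/n^2)^d\le m_{\bK}(n,r)\le 2^{O(n^2)}(Q/n)^d.$$
The lower bound holds even for sparse paving matroids with $d-O(n)$ circuit-hyperplanes.
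\end{theorem}

The upper bound is a direct consequence of \cite{RBG}; the lower bound is our contribution.
Together they show that if $r/n\to\rho\in(0,1)$, then $\log m_{\bK}(n,r)\sim\rho(1-\rho)H(\rho)n^3$, where $H$ is the binary entropy function.

Our approach is related to an idea of Walsh \cite{Walsh}.
He showed that a suitable matroid $N$ on the circuits of a matroid $M$ determines a lift $M^N$, in which a set $X$ has rank
$$r_M(X)+r_N(\{C\colon C \text{ is a circuit of } M|X\}).$$
He obtained such matroids $N$ by labeling the edges of a graph with vectors over $\GF(p)$ and summing the labels around each cycle.
The cycles that remain dependent are then precisely the balanced ones.
Bernstein and Walsh \cite{BW} showed that every lift obtained by adding rows to a matrix has the form $M^N$, where $N$ is represented by the values of the new rows on the circuits.
The feature that our approach shares is that \emph{the survival of a circuit is a linear condition on the labels}.

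Let $A$ be an $r\times n$ matrix of rank $r$ over $\GF(p)$, and let $M=M(A)$.
We call an $r$-element set $X$ \emph{unicyclic} if $r_M(X)=r-1$.
Such a set contains a unique circuit $C_X$ and avoids a unique cocircuit $C_X^*$.
Let $v_X$ be a vector with support $C_X$ for which $Av_X=0$, and let $u_X$ be a nonzero vector for which $u_X^TA[X]=0$.
Now label the elements of $M$ by vectors in $\GF(p)^r$, forming the columns of a matrix $\Phi$.
Placing $\Phi$ below $A$ gives a lift as above, and $A+t\Phi$ represents a projection of this lift back to rank $r$.
We say that $X$ is \emph{balanced} if the value $\Phi v_X$ of its circuit is spanned by the columns of $A[X]$.
This happens exactly when $X$ is a nonbasis of $A+t\Phi$ to first order in $t$.
It is a linear condition on $\Phi$, with coefficient matrix
$$P_X=u_Xv_X^T.$$
These matrices represent a matroid $N(A)$ on the unicyclic sets of $M$.

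For each $r$-element set $Y$, let $W_Y$ be the span of the matrices $uv^T$ for which $u^TA[Y]=0$, $Av=0$, and $\supp(v)\subseteq Y$.
We call an $r\times n$ matrix over $\GF(p)$ \emph{degenerate} if it has rank at most two or lies in some $W_Y$.
The following theorem turns first-order information into a representation.

\begin{theorem} \label{construction}
Let $p$ be a prime, and let $A$ be an $r\times n$ matrix of rank $r$ over $\GF(p)$.
Let $\cX$ be a collection of unicyclic sets so that
\begin{itemize}
\item[$(\ref{construction}*)$] $C_X\cap C^*_{X'}\ne\varnothing$ for all distinct $X,X'\in\cX$, and no linear combination $\sum_{X\in\cX}c_XP_X$ over $\GF(p)$ with three or more nonzero coefficients is degenerate.
\end{itemize}
Then $\cX$ is the set of nonbases of a rank-$r$ sparse paving matroid on $[n]$ that is representable over every algebraically closed field of characteristic $0$ or $p$.
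\end{theorem}

For example, let $A$ be a binary representation of the Fano plane.
The unicyclic sets are the seven lines, and any two of them satisfy $(\ref{construction}*)$.
The normals to the three lines through a point sum to zero, so the seven matrices $P_X$ sum to zero.
Thus the collection of all lines fails $(\ref{construction}*)$, as it must, since the Fano plane is not complex-representable.

The closest earlier criterion that we know of is due to Dewar, Liwski, Lundqvist, and Mohammadi \cite{DLLM}.
They use the derived matroid \cite{Longyear,OW} to decide when a matroid can be realized by an elementary lift of a generic realization of its truncation.
For sparse paving matroids this recovers a theorem of Whiteley \cite{Whiteley}, and allows at most $n-r$ circuit-hyperplanes.
By using labels of dimension $r$, Theorem \ref{construction} reaches $r(n-r)-O(n)$.

Finally, Theorem \ref{main} gives information about a typical representable matroid.

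\begin{theorem} \label{typical}
There is a constant $c$ so that asymptotically almost all representable matroids on $[n]$
\begin{enumerate}[(i)]
\item have rank within $\sqrt{n\log n}$ of $n/2$,
\item have at least $n^2/4-cn$ nonbases, and
\item are not representable over any field of order at most $2^n/(cn^{5/2})$.
\end{enumerate}
\end{theorem}

Nelson also made a sharper conjecture, giving the exact rank and number of nonbases of a typical representable matroid and an asymptotic formula for the count.
We do not prove that conjecture, nor an upper bound with the coefficient $5/8$. We return to it in Section 6.

\section{Preliminaries}

Our matroid terminology is that of Oxley \cite{Oxley}.
We write $A[X]$ for the submatrix of $A$ with column set $X$, and $A_e$ for column $e$.
A \emph{nonbasis} of a rank-$r$ matroid is a dependent $r$-element set, and the matroid is \emph{sparse paving} if each nonbasis is a circuit-hyperplane.
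From now on $p$ is a fixed prime and $\bF=\GF(p)$.

We use Hoeffding's tail bounds for binomial and hypergeometric variables \cite{Hoeffding}, and three facts from algebra.
First, by the Nullstellensatz, a matroid that is representable over a field is representable over every algebraically closed field of the same characteristic.
The second is Hensel's lemma \cite[Ch. III, \S4]{Bourbaki}: if $k$ polynomials in $k$ variables over a complete Noetherian local ring have a common zero over the residue field at which their Jacobian matrix is invertible, then this zero lifts to the ring.
Third, $Q$ polynomials of degree at most $r$ in $d$ variables over a field have at most $\binom{Qr+d}{d}$ zero-patterns \cite{RBG}.

For an $r\times n$ matrix $Z$ and an $r$-element set $X$, let $G_X(Z)$ be the $r\times n$ matrix of partial derivatives of $\det Z[X]$ with respect to the entries of $Z$.
It is the cofactor matrix of $Z[X]$ on the columns in $X$, and is zero elsewhere.
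If $Z[X]$ is singular, then $G_X(Z)$ has rank at most one, its columns are orthogonal to those of $Z[X]$, and its rows lie in the kernel of $Z$.
If $X$ is unicyclic in $M(A)$, then $G_X(A)\neq 0$, so we may scale $u_X$ so that $P_X=G_X(A)$.

We say that a collection $\cX$ of unicyclic sets is \emph{crossing} if $C_X\cap C^*_{X'}\ne\varnothing$ for all distinct $X,X'\in\cX$.
A \emph{$w$-term combination} of $\cX$ is a sum $\sum_{i=1}^wc_iP_{X_i}$, where the $X_i$ are distinct members of $\cX$ and the $c_i$ are nonzero elements of $\bF$.
The following lemma handles combinations with few terms.

\begin{lemma} \label{few}
Let $\cX$ be crossing, and let $P=\sum_{i=1}^wc_iP_{X_i}$ be a $w$-term combination of $\cX$ with $w\ge2$.
If $w=2$, or if the vectors $u_{X_i}$ are linearly independent and so are the vectors $v_{X_i}$, then $P$ has rank $w$ and lies in no $W_Y$.
\end{lemma}
\begin{proof}
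Since $C_X\cap C_X^*=\varnothing$, distinct members of $\cX$ have distinct circuits and distinct cocircuits.
So the independence hypothesis also holds when $w=2$.
It implies that the $u_{X_i}$ are a basis for the column space of $P$, and the $v_{X_i}$ are a basis for its row space.
If $P\in W_Y$, then $C_{X_1}\subseteq Y$ and $u_{X_2}^TA[Y]=0$.
As $C^*_{X_2}$ is the support of $u_{X_2}^TA$, this gives $C_{X_1}\cap C^*_{X_2}=\varnothing$, a contradiction.
\end{proof}

\section{The Construction}

This section contains the proof of Theorem \ref{construction}.
We deform $A$ as freely as possible while keeping each set in $\cX$ dependent.
Existence of the deformation is a routine use of Hensel's lemma. The work lies in showing that it has no other nonbases.

\begin{proof}[Proof of Theorem \ref{construction}]
By $(\ref{construction}*)$ and Lemma \ref{few}, no combination of $\cX$ with two or more terms lies in any $W_Y$.
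In particular, the matrices $P_X$ with $X\in\cX$ are linearly independent.
Choose a set $\Pi$ of $|\cX|$ positions in an $r\times n$ matrix so that the restrictions of these matrices to $\Pi$ are still independent, and number the other positions $1,\dots,h$.

Let $\Lambda=\mathbb Z_p[[t_1,\dots,t_h]]$, where $\mathbb Z_p$ is the ring of $p$-adic integers.
Take an integer matrix that reduces to $A$, add $t_j$ to the entry in position $j$, and regard the entries in $\Pi$ as unknowns.
By the choice of $\Pi$, Hensel's lemma gives values for these unknowns so that the resulting matrix $\widetilde Z$ reduces to $A$ and satisfies $\det\widetilde Z[X]=0$ for all $X\in\cX$.
Let $Z$ be the reduction of $\widetilde Z$ modulo $p$.
Its entries lie in $\bF[[t_1,\dots,t_h]]$, whose field of fractions we denote by $\bL$.

The least degree of a monomial in a power series defines a valuation on $\bL$.
Let $\cO$ be its valuation ring, and let $\kappa\supseteq\bF$ be its residue field.
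Write $G_X=G_X(Z)$ for $X\in\cX$.
Under the reduction map $\cO\to\kappa$, the matrices $Z$ and $G_X$ become $A$ and $P_X$.
So $Z$ has rank $r$, each $G_X$ has rank one, and the restrictions of the $G_X$ to $\Pi$ form a basis of $\cO^{\Pi}$.

A \emph{witness} for an $r$-element set $Y$ is a pair $(u,v)$ of nonzero vectors over $\bL$ with $u^TZ[Y]=0$, $Zv=0$, and $\supp(v)\subseteq Y$.
We first show that each nonbasis of $M(Z)$ is balanced under every labeling over $\bL$ that balances $\cX$.

\begin{claim} \label{span}
If $(u,v)$ is a witness for $Y$, then $uv^T$ is in the span of $\{G_X\colon X\in\cX\}$.
\end{claim}
\begin{proof}
Let $\Phi_j=\partial Z/\partial t_j$.
The entries outside $\Pi$ show that $\Phi_1,\dots,\Phi_h$ are linearly independent.
Differentiating $\det Z[X]=0$ shows that each $\Phi_j$ is orthogonal to each $G_X$ under the entrywise bilinear form.
Since $h+|\cX|=rn$, the $G_X$ span the orthogonal complement of $\{\Phi_1,\dots,\Phi_h\}$.
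Differentiating $Zv=0$ gives $\Phi_jv=-Z(\partial v/\partial t_j)$.
The right side is spanned by the columns of $Z[Y]$, so $u^T\Phi_jv=0$ for all $j$, as required.
\end{proof}

Next we show that only one term is needed.
We will twice use the fact that the solutions over $\kappa$ of a homogeneous linear system with coefficients in $\bF$ are spanned by its solutions over $\bF$.

\begin{claim} \label{one}
If $(u,v)$ is a witness for $Y$, then $uv^T$ is a multiple of $G_X$ for some $X\in\cX$.
\end{claim}
\begin{proof}
Scale $u$ and $v$ to have entries in $\cO$ and nonzero reductions.
By \ref{span} we have $uv^T=\sum_{X\in\cX}b_XG_X$, and restricting to $\Pi$ shows that each $b_X$ is in $\cO$.
The reduction of $uv^T$ is a nonzero matrix in the $\kappa$-span of $W_Y$.
The space $\{c\in\bF^{\cX}\colon\sum c_XP_X\in W_Y\}$ has no vector with two or more nonzero coordinates, so it is contained in a coordinate axis.
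Hence $b_X$ is a unit of $\cO$ for exactly one $X\in\cX$, and we may assume that $b_X=1$.

Suppose that some other coefficient is nonzero.
Then $uv^T=G_X+\eta F$, where $\eta$ is a nonzero non-unit of $\cO$, and $F=\sum_{X'\ne X}b'_{X'}G_{X'}$ has coefficients in $\cO$, at least one of which is a unit.
Fix vectors $\alpha_1,\beta_1$ over $\bF$ with $\alpha_1^Tu_X=v_X^T\beta_1=1$, and let $\alpha_2,\beta_2$ be any vectors over $\bF$ with $\alpha_2^Tu_X=v_X^T\beta_2=0$.
Consider the $2\times2$ matrices $g=(\alpha_i^TG_X\beta_j)$ and $f=(\alpha_i^TF\beta_j)$.
Both $g$ and $g+\eta f$ are singular, so
$$g_{11}f_{22}+g_{22}f_{11}-g_{12}f_{21}-g_{21}f_{12}+\eta\det f=0.$$
Here $g_{11}$ reduces to $1$, while $\eta$ and the other entries of $g$ reduce to $0$.
Thus $f_{22}$ reduces to $0$.

It follows that there are $c_{X'}\in\bF$, not all zero, so that $P=\sum_{X'\ne X}c_{X'}P_{X'}$ satisfies $\alpha_2^TP\beta_2=0$ for all such $\alpha_2$ and $\beta_2$.
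The matrix $P+P_X$ satisfies the same equations. It therefore maps a hyperplane into the span of $u_X$, and has rank at most two.
By $(\ref{construction}*)$, only one $c_{X'}$ is nonzero.
Then $(\alpha_2^Tu_{X'})(v_{X'}^T\beta_2)=0$ for all such $\alpha_2$ and $\beta_2$, so $u_{X'}$ is parallel to $u_X$ or $v_{X'}$ is parallel to $v_X$.
But then $P_X+P_{X'}$ has rank at most one, contradicting Lemma \ref{few}.
\end{proof}

For distinct $X,X'\in\cX$, the matrix $G_X+G_{X'}$ has rank two, because its reduction does.
So $G_X$ and $G_{X'}$ have different row spaces and different column spaces.
We can now identify $M(Z)$.

\begin{claim} \label{exact}
$M(Z)$ is sparse paving, and its set of nonbases is $\cX$.
\end{claim}
\begin{proof}
Let $Y$ be a nonbasis of $M(Z)$, and suppose that it has a dependent $(r-1)$-element subset $J$.
Choose a witness $(u,v)$ for $Y$ with $\supp(v)\subseteq J$.
Since $Z$ has rank $r$, some element $e$ satisfies $u^TZ_e\ne0$.
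Then $J\cup\{e\}$ is a nonbasis with a witness $(u',v)$, and $u'$ is not parallel to $u$.
By \ref{one}, two of the matrices $G_X$ have the same row space, a contradiction.

So $Y$ is a circuit, and each witness $(u,v)$ for $Y$ has $\supp(v)=Y$.
Since $G_X$ vanishes outside the columns in $X$, \ref{one} shows that $Y\in\cX$.
Finally, if $Y$ spans an element $e\notin Y$, then exchanging any element of $Y$ for $e$ gives a second member $Y'$ of $\cX$ with the same span.
Then $G_Y$ and $G_{Y'}$ have the same column space, a contradiction.
So $Y$ is a hyperplane.
\end{proof}

A determinant that is nonzero modulo $p$ is nonzero, so $\widetilde Z$ also has $\cX$ as its set of nonbases.
Thus $M(Z)$ is representable over $\bL$, which has characteristic $p$, and over the field of fractions of $\Lambda$, which has characteristic $0$.
\end{proof}

\section{The Initial Matrix}

In this section we find a matrix $A$ for which $N(A)$ has many large independent sets.
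Here and in Section 5, we fix $\ep>0$, take $n$ sufficiently large, and assume that $\ep n\le r\le(1-\ep)n$.
We write $Q=\binom nr$ and $d=r(n-r)$.
All constants, explicit or implied, depend only on $p$ and $\ep$.

For a basis $B$ of $M(A)$, let $D=A[B]^{-1}A[[n]-B]$, with rows indexed by $B$ and columns by $[n]-B$.
We say that $B$ is \emph{$\gamma$-rich} if each row of $D$ has at least $\gamma n$ nonzero entries and, in any three distinct columns of $D$, each triple in $\bF^3$ occurs in at least $\gamma n$ rows.

\begin{lemma} \label{initial}
There is a constant $\gamma>0$ and an $r\times n$ matrix $A$ of rank $r$ over $\bF$ so that
\begin{enumerate}[(i)]
\item each circuit and cocircuit of $M(A)$ has at least $\gamma n$ elements,
\item at most $p^{5n}$ matrices are degenerate,
\item at most $n^{-9}Q^2$ ordered pairs $(X,X')$ of unicyclic sets satisfy $C_X\cap C^*_{X'}=\varnothing$, and
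\item at least $Q/8$ bases are $\gamma$-rich.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $A$ uniformly from all $r\times n$ matrices over $\bF$, and let $\gamma<\ep/(2p^3)$ be small.
We show that (i)--(iii) hold with probability $1-o(1)$, and that (iv) holds with probability at least $1/8$.

Part (i) is the Gilbert--Varshamov argument.
For small $\gamma$, at most $p^{\ep n/2}$ vectors in $\bF^n$ have fewer than $\gamma n$ nonzero entries.
The expected number of nonzero such vectors in the kernel of $A$ is at most $p^{\ep n/2-r}$.
The expected number of nonzero $u\in\bF^r$ for which $u^TA$ is such a vector is at most $p^{r+\ep n/2-n}$.
Both are $o(1)$. This gives (i), and shows that $A$ has rank $r$ with probability $1-o(1)$.

If $A[Y]$ has rank $r-j$, then $|W_Y|=p^{j^2}$, and some $j$ columns of $A[Y]$ are spanned by the other $r-j$.
This has probability at most $\binom rjp^{-j^2}$.
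So $\sum_Y|W_Y|$ has expectation at most $4^n$, and is at most $5^n$ with probability $1-o(1)$.
At most $p^{4n}$ matrices have rank at most two, so (ii) follows.

For (iii), fix $r$-element sets $X$ and $X'$, and let $s=|X-X'|$.
If $(X,X')$ is counted in (iii), then there are nonzero vectors $u$ and $v$ so that $\supp(v)\subseteq X$, the vector $u^TA$ vanishes on $X'\cup\supp(v)$, and $Av=0$.
For given $u$ and $v$, the vanishing condition has probability $p^{-r-|\supp(v)-X'|}$.
When it holds, $Av$ is uniform in the hyperplane orthogonal to $u$.
Summing over $u$ and $v$, the probability that $(X,X')$ is counted is at most
$$p^r\cdot p^{-r}\cdot p^{-(r-1)}\cdot p^{r-s}\Big(1+\frac{p-1}{p}\Big)^s\le p\,(3/4)^s.$$
For random $X$ and $X'$, the variable $s$ is hypergeometric with mean $d/n\ge\ep^2n$, so this bound has average $2^{-\Omega(n)}$.
Markov's inequality gives (iii).

Finally, a given $r$-element set $B$ is a basis with probability at least $\prod_{i\ge1}(1-2^{-i})>0.28$.
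Given a nonsingular $A[B]$, the matrix $D$ is uniform, so $B$ is $\gamma$-rich with probability $1-o(1)$ by Hoeffding's inequality and a union bound.
The proportion of $r$-element sets that are $\gamma$-rich bases thus has expectation at least $1/4$.
It is therefore at least $1/8$ with probability at least $1/8$.
\end{proof}

We fix this matrix $A$.
Let $V$ be the space of $r\times n$ matrices over $\bF$ whose rows lie in the kernel of $A$.
It has dimension $d$ and contains every $P_X$.
The next proposition shows that a subspace containing nearly all of the $P_X$ is nearly all of $V$.
Its proof turns this into a question about balanced $4$-cycles in a group-labeled graph, which we answer with the random cone argument used for coboundary expansion (see Gromov \cite{Gromov}).

\begin{proposition} \label{spread}
There is a positive integer constant $c_0$ so that, for each subspace $T$ of $V$, at least
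$$\frac{Q}{c_0n^2}\,(d-\dim T-c_0n)$$
unicyclic sets $X$ satisfy $P_X\notin T$.
\end{proposition}
\begin{proof}
Let $\cY$ be the collection of unicyclic sets $X$ with $P_X\notin T$.
For a basis $B$ and $i\in\{1,2\}$, let $k_i$ be the number of $X\in\cY$ with $|X-B|=i$.
The sum of $k_i$ over all bases is at most $n^{2i}|\cY|$.
By Lemma \ref{initial}(iv), we can choose a $\gamma$-rich basis $B$ with $k_1+k_2/n^2\le16n^2|\cY|/Q$.
So it suffices to show that
\begin{equation} \label{goal}
\dim(V/T)=O(n+k_1+k_2/n^2).
\end{equation}

For $x\in B$, let $u_x^T$ be row $x$ of $A[B]^{-1}$, so that $u_x^TA_y=D_{xy}$ for $y\notin B$.
For $y\notin B$, let $v_y$ have entry $1$ at $y$, entry $-D_{xy}$ at each $x\in B$, and entry $0$ elsewhere.
The matrices $u_xv_y^T$ form a basis of $V$.
If $D_{xy}=0$, then $X=(B-\{x\})\cup\{y\}$ is unicyclic and $P_X$ is parallel to $u_xv_y^T$.
So all but $k_1$ of these basis vectors lie in $T$.
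If $D_{xy}\ne0$, let $z_{xy}$ be the image of $u_xv_y^T/D_{xy}$ in $V/T$.

Define a bipartite graph with vertex classes $R=B\times\bF^\times$ and $S=([n]-B)\times\bF^\times$, in which $a=(x,\lambda)$ and $s=(y,\mu)$ are adjacent if $\lambda D_{xy}=\mu$.
Label this edge by $z(as)=z_{xy}$, and say that $a$ and $s$ \emph{lie over} $x$ and $y$.
Every $z_{xy}$ occurs as a label.
Since $B$ is $\gamma$-rich, each vertex of $R$ has at least $\gamma n$ neighbors, which lie over distinct elements.
Also, any two or three vertices of $S$ that lie over distinct elements have at least $\gamma n$ common neighbors.

A \emph{square} is a tuple $(a,a';s,s')\in R^2\times S^2$ for which $as$, $as'$, $a's$, and $a's'$ are edges.
It is \emph{balanced} if $z(as)-z(as')=z(a's)-z(a's')$.

\begin{claim} \label{squares}
At most $4pk_2$ squares are unbalanced.
\end{claim}
\begin{proof}
Let an unbalanced square lie over $(x,x';y,y')$.
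Then $x\ne x'$ and $y\ne y'$, and the definition of adjacency gives $D_{xy}D_{x'y'}=D_{xy'}D_{x'y}\ne0$.
So $X=(B-\{x,x'\})\cup\{y,y'\}$ is unicyclic, and $P_X$ is parallel to
$$\Big(\frac{u_x}{D_{xy}}-\frac{u_{x'}}{D_{x'y}}\Big)\Big(v_y-\frac{D_{xy}}{D_{xy'}}v_{y'}\Big)^T.$$
The image of this matrix in $V/T$ is $z_{xy}-z_{xy'}-z_{x'y}+z_{x'y'}$, which is nonzero.
Thus $X\in\cY$.
The square is determined by $X$, an ordering of each of $\{x,x'\}$ and $\{y,y'\}$, and the second coordinate of $a$.
\end{proof}

We now show that most labels are sums of vertex potentials.
Choose $s_0\in S$ uniformly at random, and let $S'$ be the set of vertices of $S$ that do not lie over the same element as $s_0$.
For each $s\in S'$ choose a common neighbor $a_s$ of $s$ and $s_0$, and for each $a\in R$ choose a neighbor $s_a\in S'$.
These choices are uniform and independent, given $s_0$.
Define
$$\beta(s)=z(a_ss)-z(a_ss_0)\qquad\text{and}\qquad\alpha(a)=z(as_a)-\beta(s_a).$$
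An edge $as$ is \emph{exceptional} if $s\notin S'$ or $z(as)\ne\alpha(a)+\beta(s)$.

\begin{claim} \label{potential}
The expected number of exceptional edges is $O(n+k_2/n^2)$.
\end{claim}
\begin{proof}
At most $pn$ edges have an end in $S-S'$.
Let $as$ be an edge with $s\in S'$, and write $s'=s_a$.
If $s'=s$, then $as$ is not exceptional.
Otherwise $s$, $s'$, and $s_0$ lie over distinct elements, and we choose a uniformly random common neighbor $b$ of all three.
If the squares
$$(a,b;s,s'),\qquad(a_s,b;s,s_0),\qquad(a_{s'},b;s',s_0)$$
are balanced, then $\beta(s)-\beta(s')=z(bs)-z(bs')=z(as)-z(as')$, so $as$ is not exceptional.

For a fixed edge $as$, each value of $(s_0,s',a_s,a_{s'},b)$ with $s'\ne s$ occurs with probability $O(n^{-5})$.
Each of the three squares uses four coordinates of the tuple $(a,s,s_0,s',a_s,a_{s'},b)$.
So by \ref{squares}, only $O(k_2n^3)$ such tuples give an unbalanced square, and the claim follows.
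\end{proof}

The space $V/T$ is spanned by the at most $pn$ potentials, the labels of the exceptional edges, and the images of $k_1$ basis vectors with $D_{xy}=0$.
So \ref{potential} implies \eqref{goal}.
\end{proof}

\section{The Count}

We now prove Theorems \ref{main} and \ref{ranks}.
Let $m=d-c_0n$.
We build a random independent set of $N(A)$ as follows.
For $j=1,\dots,m$, choose $X_j$ uniformly from the unicyclic sets that are not spanned in $N(A)$ by $X_1,\dots,X_{j-1}$.
By Proposition \ref{spread}, the number of choices for $X_j$ is at least
\begin{equation} \label{choices}
\frac{Q\,(m-j+1)}{c_0n^2}\ge\frac{Q}{c_0n^2}.
\end{equation}
Let $\cX_0=\{X_1,\dots,X_m\}$.
This collection need not satisfy $(\ref{construction}*)$, but the following lemma shows that typically each violation involves a constant proportion of its members.

\begin{lemma} \label{distance}
There is a constant $\theta\in(0,1)$ so that, with probability $1-o(1)$, the collection $\cX_0$ is crossing and has no degenerate $w$-term combination with $3\le w\le\theta n^2$.
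\end{lemma}
\begin{proof}
Write $u_j$, $v_j$, and $P_j$ for $u_{X_j}$, $v_{X_j}$, and $P_{X_j}$.
By \eqref{choices} and Lemma \ref{initial}(iii), the probability that $\cX_0$ is not crossing is at most $m^2(c_0n^2)^2n^{-9}=o(1)$.

The proportion of $r$-element sets that contain a given circuit, or that avoid a given cocircuit, is at most $(1-\ep)^{\gamma n}$, by Lemma \ref{initial}(i).
So by \eqref{choices} there is a constant $\delta>0$ so that, conditioned on any $X_1,\dots,X_{j-1}$, each of $u_j$ and $v_j$ takes any given value with probability at most $2^{-\delta n}$.
Let $k_0=\lfloor\delta n/(4\log p)\rfloor$.
Under the same conditioning, each of $u_j$ and $v_j$ then lies in any given subspace of dimension at most $2k_0$ with probability at most $2^{-\delta n/2}$.

\begin{claim} \label{anti}
Fix $w\ge1$, indices $j_1<\dots<j_w$, nonzero $c_1,\dots,c_w\in\bF$, and a matrix $P$.
Then $\sum_ic_iP_{j_i}=P$ with probability at most $2^{-\delta nk/5}$, where $k=\min(w,k_0)$.
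\end{claim}
\begin{proof}
Let $I$ consist of the last $k$ indices, and condition on all choices made before the first of these.
The $k$ terms indexed by $I$ must then sum to a fixed matrix $P'$, which we may assume has rank at most $k$.
Let $U'$ and $V'$ be its column space and row space.

Suppose that these terms do sum to $P'$.
Let $\overline U$ have as its columns the vectors $u_j$ with $j\in I$, taken modulo $U'$, and define $\overline V$ in the same way from the $v_j$ and $V'$.
Then $\overline U\Delta\overline V^T=0$ for a nonsingular diagonal $k\times k$ matrix $\Delta$.
So one of $\overline U$ and $\overline V$ has rank at most $k/2$.
If it is $\overline U$, then for at least $k/2$ indices $j\in I$ the vector $u_j$ is spanned by $U'$ and the earlier vectors $u_i$ with $i\in I$.
This span has dimension at most $2k_0$ and is determined by $X_1,\dots,X_{j-1}$.
The same applies to $\overline V$.
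Summing over the possible sets of indices, the probability is at most
$$2\cdot2^k\cdot(2^{-\delta n/2})^{k/2}\le2^{-\delta nk/5}.\qedhere$$
\end{proof}

Since $m\le n^2$, it follows from \ref{anti} and Lemma \ref{initial}(ii) that the probability that some $w$-term combination is degenerate is at most
\begin{equation} \label{union}
p^{5n}\Big(\frac{epn^2}{w}\Big)^w2^{-\delta n\min(w,k_0)/5}.
\end{equation}
For $w\le k_0$ this is at most $p^{5n}2^{-\delta nw/6}$, which is at most $2^{-n}$ once $w$ is at least some constant $w_0$.
For $k_0<w\le\theta n^2$ it is at most $p^{5n}(ep/\theta)^{\theta n^2}2^{-\delta nk_0/5}$.
Since $k_0=\Omega(n)$, this is also at most $2^{-n}$ if $\theta$ is a small enough constant.
So the sum of \eqref{union} over $w_0\le w\le\theta n^2$ is $o(1)$.

It remains to consider $3\le w<w_0$.
The probability that some $w_0$ of the $u_j$, or some $w_0$ of the $v_j$, are linearly dependent is at most $2w_0m^{w_0}2^{-\delta n/2}=o(1)$.
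If this does not happen and $\cX_0$ is crossing, then Lemma \ref{few} shows that no such $w$-term combination is degenerate.
\end{proof}

We can now remove all violations of $(\ref{construction}*)$ by discarding only $O(n)$ sets.

\begin{proof}[Proof of Theorem \ref{ranks}]
Let $p$ be the characteristic of $\bK$ if this is positive, and let $p=2$ otherwise.
Call a possible value of $\cX_0$ \emph{good} if it has the two properties in Lemma \ref{distance}.
By \eqref{choices}, each sequence $(X_1,\dots,X_m)$ has probability at most $(c_0n^2/Q)^m/m!$, so each collection $\cX_0$ has probability at most $(c_0n^2/Q)^m$.
Hence there are at least $\frac12(Q/(c_0n^2))^m$ good collections.
Let $\ell=\lceil6n\ln(p)/\theta\rceil$.

\begin{claim} \label{thin}
Each good collection $\cX_0$ has a subcollection of size $m-\ell$ that satisfies $(\ref{construction}*)$.
\end{claim}
\begin{proof}
Since $\cX_0$ is independent in $N(A)$, each degenerate matrix has at most one expression as a combination of $\cX_0$.
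So there are at most $p^{5n}$ degenerate combinations with three or more terms, and each has more than $\theta n^2\ge\theta m$ terms.
Choose $\ell$ members of $\cX_0$ independently and uniformly.
They miss all terms of a given such combination with probability at most $e^{-\theta\ell}\le p^{-6n}$.
So some set of at most $\ell$ members meets every such combination.
Enlarge this set to have exactly $\ell$ members, and delete it.
\end{proof}

Each collection of size $m-\ell$ is contained in at most $Q^\ell$ good collections.
Since $Q\le2^n$, and both $\ell$ and $d-m$ are $O(n)$, the number of collections of size $m-\ell$ that satisfy $(\ref{construction}*)$ is at least
$$\tfrac12\,Q^{-\ell}\Big(\frac{Q}{c_0n^2}\Big)^m\ge2^{-O(n^2)}(Q/n^2)^d.$$
By Theorem \ref{construction}, they are the sets of nonbases of distinct $\bK$-representable sparse paving matroids.
This proves the lower bound.

For the upper bound, choose a basis in at most $Q$ ways, and take a representation that is the identity on this basis.
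The matroid is determined by the zero-pattern of $Q$ determinants, each of degree at most $r$ in the remaining $d$ entries.
So
$$m_{\bK}(n,r)\le Q\binom{Qr+d}{d}\le 2^{O(n^2)}(Q/n)^d.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $r=\lfloor n/2\rfloor$.
Then $d=n^2/4-O(1)$ and $\log(Q/n^2)=n-(5/2)\log n+O(1)$, so the lower bound follows from Theorem \ref{ranks}.
Summing the second bound of Theorem \ref{nelson} over all ranks gives the upper bound $2^{n^3/4-(3/8)n^2\log n+O(n^2)}$.
\end{proof}

\section{Typical Representable Matroids}

Theorem \ref{main} shows that any sufficiently small class contains a vanishing proportion of the representable matroids.
We apply this to three classes.

\begin{proof}[Proof of Theorem \ref{typical}]
Let $f=n^3/4-(5/8)n^2\log n$.
By Theorem \ref{main}, there is a constant $a$ so that at least $2^{f-an^2}$ matroids on $[n]$ are representable when $n$ is large.
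In what follows, the implied constants do not depend on $c$, and $n$ is large in terms of $c$.

If $|r-n/2|>\sqrt{n\log n}$, then $r(n-r)<n^2/4-n\log n$.
By Theorem \ref{nelson}, at most $2^{n^3/4-(11/8)n^2\log n+O(n^2)}$ representable matroids have such a rank.
This proves (i).

Let $k=\lfloor n^2/4-cn\rfloor$.
A matroid on $[n]$ is determined by its rank and its nonbases, so the number with at most $k$ nonbases is at most
$$(n+1)\bigg(\frac ek\binom{n}{\lfloor n/2\rfloor}\bigg)^k\le 2^{f-cn^2+O(n^2)}.$$
This proves (ii) when $c$ is large.

Let $q=2^n/(cn^{5/2})$.
A matroid that is representable over a field of order at most $q$ is determined by the field, a basis, and at most $n^2/4$ field elements.
So there are at most $q\cdot2^n\cdot q^{n^2/4}\le 2^{f-(n^2/4)\log c+2n}$ such matroids.
This proves (iii) when $c$ is large.
\end{proof}

Part of Nelson's sharper conjecture \cite[Section 4]{Nelson} is that almost all rank-$\lfloor n/2\rfloor$ matroids on $[n]$ with $(\lfloor n/2\rfloor-1)(\lceil n/2\rceil-1)-1$ nonbases are representable.
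Our proof stops $O(n)$ nonbases short of this number.
It also reaches only a $2^{-O(n^2)}$ proportion of the collections, since it fixes $A$ before choosing $\cX$.
However, there are roughly $2^d$ binary matroids of rank $r$ on $[n]$, and a large random square binary matrix has nullity one with probability about $0.578$, which exceeds $1/2$.
This suggests that $A$ can be chosen to fit $\cX$, and we end with the corresponding conjecture.

\begin{conjecture}
Let $0<\alpha<1/4$, let $r=\lfloor n/2\rfloor$, and let $\cX$ be a uniformly random collection of $\lfloor\alpha n^2\rfloor$ subsets of $[n]$ of size $r$.
Then, with probability $1-o(1)$, there is a binary $r\times n$ matrix of rank $r$ for which $\cX$ is a collection of unicyclic sets that satisfies $(\ref{construction}*)$.
\end{conjecture}

\begin{thebibliography}{99}

\bibitem{Alon} N. Alon, The number of polytopes, configurations and real matroids, \emph{Mathematika} 33 (1986), 62--71.

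\bibitem{BW} D. I. Bernstein and Z. Walsh, Matroid lifts and representability, arXiv:2306.12543.

\bibitem{Bourbaki} N. Bourbaki, \emph{Commutative Algebra, Chapters 1--7}, Springer, 1989.

\bibitem{DLLM} S. Dewar, E. Liwski, S. Lundqvist, and F. Mohammadi, Matroid liftability and Oxley--Wang derived matroids, with connections to scene analysis, arXiv:2610.01854.

\bibitem{Gromov} M. Gromov, Singularities, expanders and topology of maps. Part 2, \emph{Geom. Funct. Anal.} 20 (2010), 416--526.

\bibitem{Hoeffding} W. Hoeffding, Probability inequalities for sums of bounded random variables, \emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.

\bibitem{Longyear} J. Q. Longyear, The circuit basis in binary matroids, \emph{J. Number Theory} 12 (1980), 71--76.

\bibitem{Nelson} P. Nelson, Almost all matroids are nonrepresentable, \emph{Bull. London Math. Soc.} 50 (2018), 245--248; arXiv:1605.04288.

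\bibitem{Oxley} J. Oxley, \emph{Matroid Theory}, second edition, Oxford University Press, 2011.

\bibitem{OW} J. Oxley and S. Wang, Dependencies among dependencies in matroids, \emph{Electron. J. Combin.} 26 (2019).

\bibitem{RBG} L. R\'onyai, L. Babai, and M. K. Ganapathy, On the number of zero-patterns of a sequence of polynomials, \emph{J. Amer. Math. Soc.} 14 (2001), 717--735.

\bibitem{Walsh} Z. Walsh, A new matroid lift construction and an application to group-labeled graphs, \emph{Electron. J. Combin.} 29 (2022).

\bibitem{Whiteley} W. Whiteley, A matroid on hypergraphs, with applications in scene analysis and geometry, \emph{Discrete Comput. Geom.} 4 (1989), 75--95.

\end{thebibliography}

\end{document}
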